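\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Definition}{Definition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Observation}{Observation}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Strict Cross-Monotone Cost Shares for Steiner Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the \emph{Steiner forest} problem, one must buy a cheapest set of edges that joins each of several terminal pairs. A cost-sharing scheme divides the cost among the pairs. It is \emph{cross-monotone} if no share rises when pairs are added. It is \emph{group-strict} if the shares of any set of pairs pay, up to a constant factor, for adding them to the solution built for the other pairs. Each property has been achieved for Steiner forest, by different schemes, while the sampling framework for multistage stochastic optimization asks for one scheme with both. In this paper, we show that such a scheme exists. The cross-monotone shares of K\"onemann, Leonardi and Sch\"afer are $\frac{2\gamma}{\gamma-2}$-group-strict for a $(\gamma+1)$-approximation algorithm, for every $\gamma>2$. Both the strictness factor and the threshold $2$ are exact for this algorithm. As a consequence, we obtain a $9$-approximation for two-stage stochastic Steiner forest under an arbitrary distribution given by a sampling oracle.
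\end{abstract}

\section{Introduction}

An instance of the \emph{Steiner forest problem} consists of a graph with edge costs and a collection of vertex pairs, called \emph{demands}. The task is to find a cheapest set of edges in which the two ends of each demand are connected. The primal-dual algorithms of Agrawal, Klein and Ravi~\cite{AKR} and of Goemans and Williamson~\cite{GW} find a solution within a factor $2$ of the optimum. This factor was improved only recently~\cite{AGHJM,GT}.

Many applications need a division of the cost among the demands, in addition to a cheap forest. Two properties of such a division have received the most attention. The first is \emph{cross-monotonicity}: the share of a demand never increases when other demands join. By the work of Moulin and Shenker~\cite{MS}, cross-monotone shares yield group-strategyproof mechanisms. K\"onemann, Leonardi and Sch\"afer~\cite{KLS} constructed cross-monotone shares for Steiner forest that recover half of the optimal cost. One half is best possible, even for Steiner trees~\cite{KLSZ}.

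The second property is \emph{strictness}, introduced by Gupta, Kumar, P\'al and Roughgarden~\cite{GKPR}. Suppose that a forest has been built without a certain demand. Strictness says that the share of this demand in the full instance covers, up to a constant, the cost of connecting it afterwards. \emph{Group-strictness} asks for the same guarantee when an arbitrary set of demands is withheld. Gupta, P\'al, Ravi and Sinha~\cite{GPRS04} showed that group-strict shares turn an approximation algorithm into an algorithm for the two-stage stochastic version of the problem. Their multistage framework~\cite{GPRS05} asks for shares that are also cross-monotone.

For rooted Steiner trees, the shares derived from a minimum spanning tree have both properties~\cite{JV,GPRS05}. For Steiner forests, group-strictness alone remained open for about a decade, until Gupta and Kumar~\cite{GK15} obtained it from a greedy algorithm. Their constants are large, and their shares are not claimed to be cross-monotone. To our knowledge, it has remained open whether any scheme for Steiner forest has both properties. We answer this question in the affirmative.

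\subsection{Related Work: Stochastic Steiner Forest}

In the two-stage stochastic problem, some edges are bought while the set of demands is known only through a probability distribution. The remaining edges are bought at a higher price once the demands are revealed.

When the demands appear independently of each other, strictness for a single demand is enough. Such shares were given in~\cite{GKPR} and improved by Becchetti, K\"onemann, Leonardi and P\'al~\cite{BKLP} and by Fleischer, K\"onemann, Leonardi and Sch\"afer~\cite{FKLS}. The last paper obtains a $5$-approximation in the independent model. Gupta and P\'al~\cite{GP} and Fleischer et al.\ also treat the case in which the withheld terminals form one group that must be connected together. The term ``group-strict'' refers to this special case in~\cite{FKLS}; we use it in the general sense of~\cite{GK15}.

For correlated demands, Gupta and Kumar~\cite{GK09} gave the first constant-factor approximation, by a primal-dual algorithm for an explicit list of scenarios. Their later work~\cite{GK15} gives a large constant when the distribution can only be sampled. We are not aware of an earlier small constant in either model.

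\section{Preliminaries}

Let $G=(V,E)$ be a connected undirected graph with costs $c\colon E\to\mathbb{Q}_{\ge0}$, and let $d$ be its shortest-path distance. For a set $F$ of edges and $M\subseteq V$, we write $\delta_F(M)$ for the set of edges of $F$ with exactly one end in $M$. We write $G/F$ for the graph in which the edges of $F$ are given cost zero.

A demand $j$ consists of two \emph{terminals} $s_j,t_j$, each located at a vertex. Demands are labelled, so a set of demands may contain several copies of a pair, and terminals at the same vertex are counted separately. We identify a terminal with its vertex when this causes no confusion. The least cost of a set of edges connecting every demand of $D$ is denoted by $\OPT(D)$.

\subsection{Cost-Sharing Schemes}

\begin{Definition}
A \emph{cost-sharing scheme} assigns a number $\xi(D,j)\ge0$ to every finite set of demands $D$ and every $j\in D$. For $T\subseteq D$, let $\xi(D,T)=\sum_{j\in T}\xi(D,j)$. The scheme is
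\begin{enumerate}
\item \emph{$2$-budget-balanced} if $\frac12\OPT(D)\le\xi(D,D)\le\OPT(D)$ for all $D$;
\item \emph{cross-monotone} if $\xi(D',j)\le\xi(D,j)$ whenever $j\in D\subseteq D'$;
\item \emph{$\beta$-group-strict} for a Steiner forest algorithm $\A$ if, for all disjoint sets of demands $S$ and $T$, there is $X\subseteq E$ such that $\A(S)\cup X$ connects every demand of $T$ and
\[
c(X)\le\beta\cdot\xi(S\cup T,T).
\]
\end{enumerate}
\end{Definition}

\noindent The forest $\A(S)$ is computed without knowledge of $T$. We write $\xi_G$ and $\OPT_G$ when the graph needs to be specified. We will use the following standard count twice.

\begin{Observation}\label{obs:deg}
Suppose that a tree has at least one edge, that $n$ of its nodes are marked, and that every leaf is marked. Then the degrees of the marked nodes sum to at most $2n-2$.
\end{Observation}

\noindent Indeed, if there are $n'$ unmarked nodes, then all degrees sum to $2(n+n')-2$, and the unmarked nodes contribute at least $2n'$.

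\section{Our Results and Techniques}

Throughout, $\xi$ is the scheme of~\cite{KLS}. It grows moats around the terminals, keeps each terminal alive for a time that depends only on its own demand, and charges the growth of a moat to the terminals alive in it. The algorithm $\A_\gamma$ grows moats by the same rule, but $\gamma$ times as fast. Both are defined in Section~\ref{sec:moats}.

\begin{Theorem}\label{thm:main}
For every $\gamma>2$, the algorithm $\A_\gamma$ is a $(\gamma+1)$-approximation for Steiner forest, and the cross-monotone, $2$-budget-balanced scheme $\xi$ is $\frac{2\gamma}{\gamma-2}$-group-strict for $\A_\gamma$. For rational $\gamma$, the shares, the forest and the augmenting set can be computed in polynomial time.
\end{Theorem}

Taking $\gamma=4$ gives a $5$-approximation with $4$-group-strict shares. In Section~\ref{sec:stoch}, we deduce a $9$-approximation for two-stage stochastic Steiner forest. In Section~\ref{sec:example}, we show that the factor $\frac{2\gamma}{\gamma-2}$ is exact, and that no finite factor holds for $\A_\gamma$ when $\gamma\le2$.

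The difficulty is as follows. When the demands $T$ are added to $S$, their shares pay for the moats in which only terminals of $T$ are alive. They may pay almost nothing for the other moats. Yet $T$ can cause many of those other moats to merge, and each such merger can cause further ones.

We build the augmenting set from a run on $S\cup T$ at normal speed. In this run, two terminals of $S$ are joined by a free \emph{link} at the moment when they meet in the fast run on $S$. We then prune conservatively, so that an edge leaving a moat stays connected to every terminal alive in that moat (Section~\ref{sec:ports}). Together, these two choices let us match the moats that $T$ does not pay for, except one per component, with distinct fast moats crossed by the augmenting set. The fast moats pack into the edge costs. Hence the unpaid growth accounts for at most a $2/\gamma$ fraction of the cost of the augmenting set (Section~\ref{sec:strict}).

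The idea of inflating the first run, and charging part of the augmentation against its moats, is due to~\cite{GKPR}. An inflated timed run is also used in~\cite{GK15}. Timed runs with additional identifications of vertices appear in recent work on Steiner forest~\cite{GT,ABL}. Our contribution is the use of timed links and the matching just described, which handle an arbitrary set $T$ using only the shares of~\cite{KLS}.

\section{Timed Moat Growing and Cost Shares}\label{sec:moats}

Apart from the links, the material of this section is known; see~\cite{GW,GKPR,BKLP,KLS,KLSZ}. We give proofs in order to keep the paper self-contained.

Both terminals of a demand $j$ have \emph{lifetime} $\ell(s_j)=\ell(t_j)=d(s_j,t_j)/2$. A terminal $u$ is \emph{alive} at time $t\ge0$ if $t<\ell(u)$. A \emph{link} is an auxiliary edge, not in $E$, between two terminals $u,v$. It has a \emph{release time} in the interval $[0,\min\{\ell(u),\ell(v)\}]$.

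\begin{Definition}[Run]
Let $D$ be a set of demands, let $\gamma\ge1$, and let $L$ be a set of links between terminals of $D$. The run $\Pi(D,\gamma,L)$ maintains a continuous potential $p_v(t)$ for each vertex $v$, starting from $p_v(0)=0$.
\begin{itemize}
\item An edge $e=vw\in E$ is \emph{tight} at time $t$ if $p_v(t)+p_w(t)\ge c(e)$.
\item The \emph{moats} at time $t$ are the vertex sets of the components formed by the tight edges and the links released at or before $t$.
\item A moat is \emph{active} if it contains an alive terminal of $D$, and \emph{inactive} otherwise. The potential of a vertex grows at rate $\gamma$ while its moat is active, and is constant otherwise.
\end{itemize}
The \emph{merge forest} $H$ is initially empty. At time $0$, and whenever moats merge, we scan the tight edges and the released links, adding to $H$ each one that joins two components of $H$.
\end{Definition}

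\noindent We write $\Pi(D,\gamma)$ when $L=\varnothing$. The partition into moats only becomes coarser with time. It changes finitely often, and the partition at time $t$ includes all mergers that occur at $t$. If $M$ is a moat at time $t$, then $H[M]$ is a spanning tree of $M$, and all its edges and links were added by time $t$. In particular, contracting the moats at any one time turns $H$ into a forest. A run is computed by passing from one event to the next, an event being a merger, a release or the end of a lifetime.

\begin{Lemma}\label{lem:basic}
Consider a run $\Pi(D,\gamma,L)$, and let $\mathcal{M}(t)$ be its set of active moats at time $t$.
\begin{enumerate}
\item[(a)] For every $X\subseteq E$,
\[
\gamma\int_0^\infty\sum_{M\in\mathcal{M}(t)}|\delta_X(M)|\,dt\le c(X),
\]
with equality if $X\subseteq H$.
\item[(b)] For every $j\in D$, the terminals $s_j,t_j$ lie in a common moat at time $\ell(s_j)$.
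\item[(c)] If $D_0\subseteq D$, then every moat of $\Pi(D_0,1)$ at time $t$ is contained in a moat of $\Pi(D,\gamma,L)$ at time $t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Define the \emph{load} of $e=vw$ at time $t$ as $\gamma\int_0^t\sum_{M\in\mathcal{M}(s)}|\delta_{\{e\}}(M)|\,ds$. It equals $p_v(t)+p_w(t)$ until $v$ and $w$ first share a moat, and it is constant afterwards. Before that moment $e$ is not tight, so by continuity its load never exceeds $c(e)$. If $e\in H$, then $e$ is tight at that moment, and its final load is $c(e)$. Now sum over $e\in X$.

(b) Suppose that $s_j$ and $t_j$ are in different moats at time $\ell(s_j)$. At every earlier time, they lie in two different active moats, both crossed by a fixed shortest $s_j$--$t_j$ path. The total load on this path at time $\ell(s_j)$ is therefore at least $2\ell(s_j)$, which is its length. So every edge of the path has load equal to its cost and is tight, a contradiction.

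(c) Suppose that $t$ is the first time at which the statement fails. Before $t$, a vertex in an active moat of $\Pi(D_0,1)$ is also in an active moat of $\Pi(D,\gamma,L)$. Its potential at time $t$ is thus at least as large in the latter run. Every edge that is tight at time $t$ in the former run is then tight in the latter, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:growth}
Let $N_\gamma(t)$ be the number of active moats of $\Pi(D,\gamma)$ at time $t$. Then
\[
\gamma\int_0^\infty N_\gamma(t)\,dt\le\frac{\gamma+1}{2}\,\OPT(D).
\]
\end{Lemma}

\begin{proof}
Fix an optimal forest. At each time, assign every active moat to a tree of this forest that contains one of its alive terminals. Fix a tree $K$ containing a demand, and let $\mathcal{M}_K(t)$ be the set of moats assigned to it. Let $j$ be a demand in $K$ of largest lifetime $\lambda$, and let $P$ be the $s_j$--$t_j$ path in $K$. Then $c(P)\ge2\lambda$, and $\mathcal{M}_K(t)$ is empty for $t\ge\lambda$.

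For $M\in\mathcal{M}_K(t)$, put $w(M)=|\delta_{K\setminus P}(M)|+\frac12|\delta_P(M)|$. Suppose that $M$ contains neither end of $P$. Then either $M$ meets $P$ and $|\delta_P(M)|\ge2$, or $M$ misses $P$ and an edge of $K\setminus P$ leaves it. In both cases $w(M)\ge1$. If $M$ contains exactly one end of $P$, then $w(M)\ge\frac12$. Since the moats are disjoint, it follows that
\[
|\mathcal{M}_K(t)|\le1+\sum_{M\in\mathcal{M}_K(t)}w(M).
\]
Integrating over $[0,\lambda)$ and using Lemma~\ref{lem:basic}(a), we get
\[
\gamma\int_0^\infty|\mathcal{M}_K(t)|\,dt\le\gamma\lambda+c(K\setminus P)+\tfrac12c(P)\le\frac{\gamma+1}{2}\,c(K).
\]
Summing over the trees $K$ proves the lemma.
\end{proof}

\subsection{The Algorithm and the Shares}

\begin{Definition}[Pruned forest]\label{def:prune}
Given a run, start with $F=H$. As long as some set $Z$ is an inactive moat at some time and has $|\delta_F(Z)|=1$, delete the unique edge or link in $\delta_F(Z)$. The result is the \emph{pruned forest} of the run. The output $\A_\gamma(D)$ is the pruned forest of $\Pi(D,\gamma)$.
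\end{Definition}

\noindent The order of the deletions will not matter for our statements. No other deletions are made, so the pruned forest need not be a minimal feasible solution.

\begin{Definition}[The shares of~\cite{KLS}]
For a terminal $u$ of $D$, let $n_u(t)$ be the number of alive terminals in the moat of $u$ at time $t$ in $\Pi(D,1)$. Set
\[
\xi(D,j)=\sum_{u\in\{s_j,t_j\}}\int_0^{\ell(u)}\frac{dt}{n_u(t)}.
\]
\end{Definition}

\noindent Each active moat distributes one unit of cost per unit of time, so
\begin{equation}\label{eq:total}
\xi(D,D)=\int_0^\infty N_1(t)\,dt.
\end{equation}
Lifetimes do not depend on $D$, and by Lemma~\ref{lem:basic}(c), adding demands cannot decrease $n_u(t)$. Hence $\xi$ is cross-monotone.

\section{A Structural Result for Pruned Forests}\label{sec:ports}

We now record the connections that survive pruning. Fix a run, possibly with links, with merge forest $H$ and pruned forest $F$.

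\begin{Definition}
Let $M$ be a moat at time $t$. A vertex of $M$ is a \emph{port} of $M$ at time $t$ if it carries a terminal of lifetime at least $t$, or if it is an end of an edge or link in $\delta_F(M)$.
\end{Definition}

\begin{Lemma}\label{lem:ports}
Any two ports of a moat $M$ at time $t$ are connected in $F[M]$.
\end{Lemma}

\begin{proof}
Let $P$ be the path between the two ports in the tree $H[M]$. Suppose that pruning deletes a member of $P$. Let $e$ be the first one deleted, and let $Z$ be the set responsible, which is an inactive moat at some time $t'$.

Since $e$ lies inside $M$ and has exactly one end in $Z$, we have $t'<t$ and $Z\subseteq M$. Just before the deletion, all of $P$ is present and $e$ is the only member of the forest leaving $Z$. So $P$ crosses the boundary of $Z$ exactly once, and $Z$ contains one of the two ports, say $w$.

If $w$ carries a terminal of lifetime at least $t$, then this terminal is alive at time $t'$, and $Z$ is not inactive. Otherwise, $w$ is an end of some $f\in\delta_F(M)$. Then $f\ne e$, $f$ is never deleted, and $f$ leaves $Z$. Both cases contradict the choice of $Z$.
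\end{proof}

We say that two terminals $u,v$ \emph{meet} in a run if they lie in a common moat at time $\min\{\ell(u),\ell(v)\}$. They are then ports of that moat. Together with Lemma~\ref{lem:basic}(b), this gives the following.

\begin{Corollary}\label{cor:meet}
Terminals that meet in a run are connected in its pruned forest. In particular, the pruned forest connects every demand of the run.
\end{Corollary}

\begin{Corollary}\label{cor:approx}
For every $\gamma\ge1$, the forest $\A_\gamma(D)$ connects every demand of $D$, and
\[
c(\A_\gamma(D))\le\min\bigl\{(\gamma+1)\OPT(D),\ 2\gamma\,\xi(D,D)\bigr\}.
\]
Moreover, $\xi$ is $2$-budget-balanced.
\end{Corollary}

\begin{proof}
Feasibility is Corollary~\ref{cor:meet}. Contract the moats at time $t$ in $\A_\gamma(D)$. This gives a forest, and by Definition~\ref{def:prune} none of its leaves is inactive. By Observation~\ref{obs:deg}, the degrees of the active moats sum to at most $2N_\gamma(t)$. Lemma~\ref{lem:basic}(a) then gives
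\[
c(\A_\gamma(D))\le2\gamma\int_0^\infty N_\gamma(t)\,dt.
\]
The first bound follows from Lemma~\ref{lem:growth}. The second follows from~\eqref{eq:total}, since $N_\gamma(t)\le N_1(t)$ by Lemma~\ref{lem:basic}(c). For $\gamma=1$, the second bound gives $\OPT(D)\le2\xi(D,D)$, while Lemma~\ref{lem:growth} and~\eqref{eq:total} give $\xi(D,D)\le\OPT(D)$.
\end{proof}

\section{Group-Strictness with Factor $\frac{2\gamma}{\gamma-2}$}\label{sec:strict}

The next theorem is the only part of Theorem~\ref{thm:main} that remains to be proved.

\begin{Theorem}\label{thm:strict}
Let $\gamma>2$, and let $S,T$ be disjoint sets of demands. There is a set $X\subseteq E$ such that $\A_\gamma(S)\cup X$ connects every demand of $T$ and
\[
c(X)\le\frac{2\gamma}{\gamma-2}\,\xi(S\cup T,T).
\]
\end{Theorem}

\begin{proof}
We call $\Pi(S,\gamma)$ the \emph{fast run}. For every two terminals $u,v$ of $S$ that meet in the fast run, create a link $uv$. Its release time is the first time at which $u$ and $v$ share a moat of the fast run. This is at most $\min\{\ell(u),\ell(v)\}$, as required. Let $L$ be the set of these links, and call $\Pi(S\cup T,1,L)$ the \emph{joint run}. Let $F$ be the pruned forest of the joint run, and put
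\[
X=F\cap E.
\]
By Corollary~\ref{cor:meet}, $F$ connects every demand of $T$, and the two ends of every link are connected in $\A_\gamma(S)$. Therefore $\A_\gamma(S)\cup X$ connects every demand of $T$.

To bound the cost, fix a time $t$. An active moat of the joint run is \emph{old} if it contains an alive terminal of $S$, and \emph{new} otherwise. Let $W(t)$ be the number of new moats.

\begin{Claim}\label{cl:new}
$\int_0^\infty W(t)\,dt\le\xi(S\cup T,T)$.
\end{Claim}

\begin{proof}[Proof of Claim]
Choose an alive terminal in each new moat at time $t$. By Lemma~\ref{lem:basic}(c), its moat in $\Pi(S\cup T,1)$ is contained in that new moat. We obtain $W(t)$ distinct active moats of $\Pi(S\cup T,1)$ in which all alive terminals belong to $T$. Each contributes to $\xi(S\cup T,T)$ at rate one.
\end{proof}

Let $K_t$ be the graph whose nodes are the moats of the joint run at time $t$, and whose edges are the edges of $X$ that join different moats. Links are not included in $K_t$. Since $X$ is part of the merge forest, $K_t$ is a forest.

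\begin{Claim}\label{cl:leaf}
Every leaf of $K_t$ is active.
\end{Claim}

\begin{proof}[Proof of Claim]
A link joining two different moats at time $t$ has release time greater than $t$. Both its terminals are therefore alive, and both moats are active. Hence an inactive moat $M$ has $\delta_X(M)=\delta_F(M)$, and this set does not have size one after pruning.
\end{proof}

For each old moat $M$, choose an alive terminal $u_M$ of $S$ in $M$. Let $Y_M$ be the moat of the \emph{fast} run at time $t$ that contains $u_M$. This moat is active.

\begin{Claim}\label{cl:old}
The map $M\mapsto Y_M$ is injective. If the component of $K_t$ containing $M$ has another old moat, then $\delta_X(Y_M)\ne\varnothing$.
\end{Claim}

\begin{proof}[Proof of Claim]
Let $M\ne M'$ be old moats. If $Y_M=Y_{M'}$, then $u_M$ and $u_{M'}$ meet in the fast run, and their link is released by time $t$. They would then share a moat in the joint run, which is impossible.

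Now suppose that $M$ and $M'$ are joined by a path in $K_t$. The ends of the edges on this path are ports of their moats, and so are $u_M$ and $u_{M'}$. By Lemma~\ref{lem:ports}, we can expand this path to a walk in $F$ from $u_M$ to $u_{M'}$, by inserting a path inside each moat that it visits.

Every link on this walk is a member of the merge forest lying inside a moat at time $t$. It was therefore released by time $t$, and so its two ends lie in the same moat of the fast run at time $t$. In particular, no link on the walk leaves $Y_M$. But the walk starts in $Y_M$ and ends in the disjoint set $Y_{M'}$. It must leave $Y_M$ along an edge of $X$.
\end{proof}

Consider a component of $K_t$ that has at least one edge, and suppose that it contains $a$ old and $b$ new moats. By Claim~\ref{cl:leaf} and Observation~\ref{obs:deg}, the degrees of its active moats sum to at most $2b+2a-2$. If $a\le1$, this is at most $2b$. If $a\ge2$, then by Claim~\ref{cl:old} it is at most $2b+2\sum_M|\delta_X(Y_M)|$, where $M$ ranges over the old moats of the component.

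Let $\mathcal{M}(t)$ and $\mathcal{Y}(t)$ be the sets of active moats of the joint run and the fast run, respectively. We sum over the components of $K_t$. Since $M\mapsto Y_M$ is injective,
\[
\sum_{M\in\mathcal{M}(t)}|\delta_X(M)|\;\le\;2W(t)+2\sum_{Y\in\mathcal{Y}(t)}|\delta_X(Y)|.
\]
Now integrate over $t$. By the equality case of Lemma~\ref{lem:basic}(a) for the joint run, the left side integrates to $c(X)$. By the same lemma for the fast run, the sum on the right integrates to at most $c(X)/\gamma$. With Claim~\ref{cl:new}, we obtain
\[
c(X)\le2\,\xi(S\cup T,T)+\frac{2}{\gamma}\,c(X).
\]
As $\gamma>2$, rearranging proves the theorem.
\end{proof}

The set $X$ is found by performing two runs, so Theorem~\ref{thm:main} follows. The multistage framework of~\cite{GPRS05} uses a form of strictness, called \emph{c-strictness}, that bounds the shares in the residual instance. It is an immediate consequence.

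\begin{Corollary}\label{cor:cstrict}
For $\gamma>2$ and disjoint sets of demands $S,T$,
\[
\xi_{G/\A_\gamma(S)}(T,T)\;\le\;\OPT_{G/\A_\gamma(S)}(T)\;\le\;\frac{2\gamma}{\gamma-2}\,\xi_G(S\cup T,T).
\]
\end{Corollary}

\begin{proof}
The first inequality is budget balance in $G/\A_\gamma(S)$. The second is Theorem~\ref{thm:strict}.
\end{proof}

\section{A $9$-Approximation for Stochastic Steiner Forest}\label{sec:stoch}

We are given an inflation factor $\sigma\ge1$ and an oracle that samples from a distribution $\pi$ over sets of demands. We first buy a set $E_0\subseteq E$. A set $D_0\sim\pi$ is then revealed, and we buy a set $X$ such that $E_0\cup X$ connects every demand of $D_0$. The objective is $\mathbb{E}[c(E_0)+\sigma c(X)]$. Let $Z^*$ be its minimum.

We use the boosted sampling method of~\cite{GPRS04} and follow its analysis. Draw $r=\lfloor\sigma\rfloor$ independent samples $D_1,\dots,D_r$, and let $S$ be their disjoint union. In the first stage, buy $\A_4(S)$. In the second stage, buy the set $X$ of Theorem~\ref{thm:strict} for $T=D_0$.

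\begin{Theorem}\label{thm:stoch}
This algorithm has expected cost at most $9Z^*$. It uses $\lfloor\sigma\rfloor$ samples and runs in time polynomial in $\sigma$ and the size of the input.
\end{Theorem}

\begin{proof}
Let $E^*$ be an optimal first-stage purchase. Put $Z_1=c(E^*)$ and $Z_2=\sigma\,\mathbb{E}[\OPT_{G/E^*}(D_0)]$, so that $Z^*=Z_1+Z_2$. If $U$ is the disjoint union of $m$ samples, then $E^*$ together with an optimal completion for each sample is feasible for $U$. Hence
\begin{equation}\label{eq:samples}
\mathbb{E}[\OPT(U)]\le Z_1+\frac{m}{\sigma}Z_2.
\end{equation}
Since $r\le\sigma$, Corollary~\ref{cor:approx} bounds the expected first-stage cost by $5Z^*$.

Now let $U=S\cup D_0$. The sets $D_0,\dots,D_r$ are independent and identically distributed, and $\xi$ does not depend on the labels of the demands. Therefore
\[
\mathbb{E}[\xi(U,D_0)]=\frac{\mathbb{E}[\xi(U,U)]}{r+1}\le\frac{Z_1}{r+1}+\frac{Z_2}{\sigma}\le\frac{Z^*}{\sigma},
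\]
where we used budget balance, \eqref{eq:samples} and $r+1\ge\sigma$. By Theorem~\ref{thm:strict} with $\gamma=4$, the expected second-stage cost is at most $4\sigma\,\mathbb{E}[\xi(U,D_0)]\le4Z^*$.
\end{proof}

Cross-monotonicity makes the second-stage bound robust. Suppose that further demands are added to $S$ before the first-stage forest is built, even by an adversary who knows $D_0$. The shares of $D_0$ cannot increase, so the expected second-stage cost remains at most $4Z^*$.

\section{An Explicit Construction for the Matching Lower Bound}\label{sec:example}

We now show that Theorem~\ref{thm:strict} cannot be improved for $\A_\gamma$, however the augmenting set is chosen.

\begin{Theorem}\label{thm:lower}
If $\xi$ is $\beta$-group-strict for $\A_\gamma$ on all trees, where $\gamma\ge1$, then $\gamma>2$ and $\beta\ge\frac{2\gamma}{\gamma-2}$.
\end{Theorem}

\begin{proof}
Fix a rational $a>\max\{\gamma-2,0\}$ and an integer $q$ with $qa>\gamma$. Let $m,n,N$ be positive integers such that $\eta=a/n$ is less than $2$.

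We construct a tree by gluing $m+1$ paths at a common end $h$. For $i=1,\dots,m$, the $i$th path consists of $n$ edges of cost $\eta$ from $h$ to a vertex $w_i$, followed by edges $w_iu_i$ and $u_iv_i$ of cost $2$ each. The remaining path consists of $qn$ edges of cost $\eta$ from $h$ to a vertex $u_0$, followed by an edge $u_0v_0$ of cost $2$. We call the edges of cost $\eta$ \emph{short}.

Let $S$ consist of $N$ copies of the pair $(u_i,v_i)$ for each $i=0,\dots,m$. Let $T$ consist of the pairs $(w_i,u_i)$ for $i=1,\dots,m$, together with one demand joining the two ends of each short edge.

\begin{Claim}
If $\A_\gamma(S)\cup X$ connects every demand of $T$, then $c(X)\ge(m+q)a+2m$.
\end{Claim}

\begin{proof}[Proof of Claim]
All terminals of $S$ have lifetime $1$, so the run $\Pi(S,\gamma)$ reaches only vertices within distance $\gamma$ of them. By the choice of $a$ and $q$, it does not reach $h$. Each nontrivial component of its merge forest is thus an edge $u_iv_i$, possibly with a path of nonterminals attached to $u_i$. These nonterminals are inactive singleton moats at time $0$, so pruning deletes the path. Hence $\A_\gamma(S)=\{u_iv_i:0\le i\le m\}$. The two ends of every other edge form a demand of $T$. As the graph is a tree, $X$ contains all of those edges.
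\end{proof}

\begin{Claim}
$\xi(S\cup T,T)\le\frac12(m+q)a+(m+1)\eta+2m/N$.
\end{Claim}

\begin{proof}[Proof of Claim]
The tree has $(m+q)n+2m+2$ vertices. So the shares accumulated in $\Pi(S\cup T,1)$ before time $\eta/2$ total at most $\frac12(m+q)a+(m+1)\eta$. At time $\eta/2$, all short edges are tight, and $u_0,w_1,\dots,w_m$ lie in one moat. After that, the only alive terminals of $T$ are the $2m$ terminals of the pairs $(w_i,u_i)$, and they live until time $1$. Each of them shares its moat with at least $N$ alive terminals of $S$, and so pays at most $1/N$ more.
\end{proof}

Letting $n,N\to\infty$ and then $m\to\infty$, the two claims give
\[
\beta\ge\frac{2(a+2)}{a}.
\]
If $\gamma\le2$, then $a$ can be arbitrarily close to $0$, and no finite $\beta$ exists. If $\gamma>2$, then letting $a$ tend to $\gamma-2$ gives $\beta\ge\frac{2\gamma}{\gamma-2}$.
\end{proof}

\section{Conclusions and Future Work}

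Steiner forest admits cost shares that are cross-monotone, group-strict and optimally budget-balanced at the same time. Theorem~\ref{thm:lower} applies only to the pair $(\xi,\A_\gamma)$, so other shares or other algorithms may give a better trade-off between approximation and strictness.

This matters most when there are many stages. The sampling analysis of~\cite{GPRS05} loses the c-strictness factor once per stage, and the factor in Corollary~\ref{cor:cstrict} exceeds $2$. The resulting bound is therefore exponential in the number of stages. It would be interesting to know whether Steiner forest has cross-monotone shares that are $(1+\varepsilon)$-c-strict for an algorithm whose cost is within a factor $\mathrm{poly}(1/\varepsilon)$ of their total.

\end{document}
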